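\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bb}{{\mathbf{b}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm}{Theorem}

\begin{document}

\title{A cancellation proof of the topological model for two-row Springer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russell showed that every two-row Springer variety is diffeomorphic to a union of products of spheres indexed by noncrossing matchings. We give a short proof using linear algebra. A word whose letters are points of the two-sphere determines a flag, and this flag lies in the Springer variety exactly when deleting adjacent antipodal letters reduces the word to a prescribed power of the north pole. The description of the irreducible components is not needed, and we recover it as a consequence.
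\end{abstract}

\maketitle

\section{Introduction}

The Springer variety $\mathcal{S}_\lambda$ of a partition $\lambda$ of $n$ consists of the complete flags in $\C^n$ that are invariant under a nilpotent operator of Jordan type $\lambda$. Its cohomology carries Springer's action of the symmetric group \cite{Springer}. In connection with his invariant of tangles, Khovanov defined a union of products of spheres and conjectured that it is homeomorphic to $\mathcal{S}_{n/2,n/2}$ \cite{K}. The conjecture was proved by Russell and Tymoczko \cite{RT} and by Wehrli \cite{W}. Russell then defined a space $X_{n-k,k}\subset (S^2)^n$ for every two-row partition and obtained the following, which is the main result of \cite{R}.

\begin{thm}[Russell]
For all $n\geq 1$ and $0\leq k\leq n/2$ the Springer variety $\mathcal{S}_{n-k,k}$ is diffeomorphic to $X_{n-k,k}$.
\end{thm}

The proofs in \cite{R,RT,W} share one plan. They start from a diffeomorphism of Cautis and Kamnitzer between a variety of flags $Y_n$ and $(S^2)^n$ \cite[Theorem 2.1]{CK}. They check its compatibility with certain $\mathbb{P}^1$ bundles over $Y_{n-2}$ and treat each matching by induction on its arcs. To see that the whole Springer variety has been accounted for they use the classification of its components by Spaltenstein and Vargas \cite{S,V}, or Fung's explicit form of it \cite{F}. For equal blocks there is also a proof by Eve and Strickland, who use the Cautis--Kamnitzer map and show directly that the subvarieties attached to matchings cover the Springer variety \cite[Sections 2, 6 and 7]{ES}. See \cite[Section 2]{ENW} for further references.

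Here we build flags from points of $(S^2)^n$, which we read as words. Let $z$ be the shift on sequences of vectors in $\C^2$. A point $u\in S^2$ names a line in $\C^2$, and we let $T_u$ shift only the component along that line. The flag of a word $(x_1,\ldots,x_n)$ consists of the kernels of the products $T_{x_i}\cdots T_{x_1}$. The theorem then comes down to two facts: $T_uT_{-u}=z$, and a product of orthogonal projections onto lines is nonzero unless two consecutive lines are perpendicular. Section \ref{main} contains the whole proof. It uses no result from the papers above, no bundles, and no information about components or tableaux.

The operators $T_u$ are classical. They are the elementary factors in Potapov's factorization of matrix functions \cite{P}, and the passage between unitary loops and shift-invariant subspaces is the Grassmannian model of \cite[Chapter 8]{PS}. Lemma \ref{flags} is an elementary case of that passage (compare \cite[Proposition 4.9]{LM}), and it reproves the Cautis--Kamnitzer diffeomorphism. The closest earlier work is that of Eve and Strickland, who use the same operators to construct a rotational symmetry of $\mathcal{S}_{n/2,n/2}$ \cite[Section 3]{ES}. Our argument was also guided by the view of flags as paths in a building \cite{FKK}, in this case the tree of $SL_2$ \cite[Chapter II]{Se}, where a cancellation removes a backtrack. What we add is Lemma \ref{key}, which locates the entire Springer variety in one step by cancelling in a product of these operators.

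The rest of the paper is not needed for the theorem. Section \ref{components} recovers the irreducible components, and the Appendix checks that our diffeomorphism is the one used in \cite{R}. We do not revisit the applications of the model to homology and to the Springer action given there.

\section{Constructing flags from words}\label{main}

Fix $n\geq 1$ and $0\leq k\leq n/2$, and put $m=n-2k$. The spaces in the theorem are usually singular. As is customary, a map between subsets of manifolds is called smooth if it locally extends to a smooth map, and a diffeomorphism is a smooth bijection with smooth inverse.

\begin{definition}
A noncrossing matching of type $(n-k,k)$ is a partition of $\{1,\ldots,n\}$ into $k$ pairs $(i,j)$ with $i<j$, called arcs, and $m$ singletons $(i)$, called rays, such that the numbers strictly between the ends of any arc are paired among themselves.
\end{definition}

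Let $p=(0,0,1)\in S^2$. To such a matching $\ba$ attach the sets
\begin{align*}
S_\ba&=\{x\in (S^2)^n : x_i=x_j \text{ for arcs } (i,j), \ x_i=(-1)^ip \text{ for rays } (i)\},\\
S'_\ba&=\{x\in (S^2)^n : x_i=-x_j \text{ for arcs } (i,j), \ x_i=p \text{ for rays } (i)\}.
\end{align*}
Russell's space is $X_{n-k,k}=\bigcup_\ba S_\ba$. The ends of an arc have opposite parity, so the involution $\gamma$ of $(S^2)^n$ that multiplies $x_i$ by $(-1)^i$ carries $S_\ba$ onto $S'_\ba$. It therefore carries $X_{n-k,k}$ onto $X'_{n-k,k}=\bigcup_\ba S'_\ba$.

A \emph{word} is a finite sequence of points of $S^2$. A \emph{cancellation} deletes two adjacent letters $u,-u$. We write $p^m$ for the word with $m$ letters all equal to $p$.

\begin{lemma}\label{words}
A word $x\in(S^2)^n$ lies in $X'_{n-k,k}$ if and only if some sequence of $k$ cancellations turns it into $p^m$.
\end{lemma}

\begin{proof}
If $x\in S'_\ba$, cancel along the arcs of $\ba$ from narrowest to widest. Conversely, given the cancellations, join positions that are deleted together and put rays at the others. Two positions become adjacent only after those between them have been cancelled among themselves. Hence the resulting matching $\ba$ is noncrossing, and $x\in S'_\ba$.
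\end{proof}

Let $E$ be the space of finitely supported sequences $v=(v_1,v_2,\ldots)$ of vectors in $\C^2$, and let $z(v_1,v_2,\ldots)=(v_2,v_3,\ldots)$. The operator $z$ is surjective, and we identify its kernel with $\C^2$. Complex $2\times 2$ matrices act on $E$ term by term and commute with $z$. Write $e_r,f_r$ for the standard basis of the $r$th copy of $\C^2$, and put
$$V_{a,b}=\langle e_1,\ldots,e_a,f_1,\ldots,f_b\rangle=\ker \diag(z^a,z^b).$$
Let $Y_n$ be the set of flags $0=V_0\subset V_1\subset\cdots\subset V_n\subset E$ with $\dim V_i=i$ and $zV_i\subseteq V_{i-1}$. These flags lie in $\ker z^n\cong\C^{2n}$, so $Y_n$ is a subvariety of an ordinary partial flag manifold. On $V_{n-k,k}$ the operator $z$ has Jordan type $(n-k,k)$. A nilpotent operator preserving a complete flag acts as zero on its successive quotients, so
$$\mathcal{S}_{n-k,k}=\{V_\bullet\in Y_n : V_n=V_{n-k,k}\}.$$

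The orthogonal projections of $\C^2$ of rank one are the matrices
$$P_u=\frac12\begin{pmatrix}1+u_3&u_1+\sqrt{-1}\,u_2\\ u_1-\sqrt{-1}\,u_2&1-u_3\end{pmatrix},\qquad u=(u_1,u_2,u_3)\in S^2.$$
Let $L_u\subset\C^2=\ker z$ be the line onto which $P_u$ projects. Then $u\mapsto L_u$ is the usual diffeomorphism $S^2\to\mathbb{P}^1$, and $L_{-u}$ is the line perpendicular to $L_u$.

\begin{definition}
For $u\in S^2$ let $T_u=zP_u+P_{-u}$, an operator on $E$. For a word $x=(x_1,\ldots,x_n)$ let $T_x=T_{x_n}\cdots T_{x_1}$, and define
$$F(x)=(V_1,\ldots,V_n)\quad\text{where}\quad V_i=\ker(T_{x_i}\cdots T_{x_1}).$$
An empty product is the identity.
\end{definition}

Each $T_u$ commutes with $z$. Since $P_u$ and $P_{-u}$ are complementary projections,
\begin{equation}\label{basic}
T_uT_{-u}=z,\qquad \ker T_u=L_u,\qquad T_u=P_{-u}\ \text{ on }\ker z.
\end{equation}
The first identity shows that $T_u$ is surjective.

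\begin{lemma}\label{flags}
The map $F$ is a diffeomorphism from $(S^2)^n$ onto $Y_n$.
\end{lemma}

\begin{proof}
Suppose $x_1,\ldots,x_{i-1}$ have been chosen, and let $T=T_{x_{i-1}}\cdots T_{x_1}$ and $V_{i-1}=\ker T$. Then $T$ induces an isomorphism $E/V_{i-1}\to E$ commuting with $z$. So the subspaces $V_i\supset V_{i-1}$ of one more dimension with $zV_i\subseteq V_{i-1}$ are the preimages under $T$ of the lines in $\ker z$. These are the spaces $T^{-1}L_u=\ker(T_uT)$, each arising from exactly one $u\in S^2$. By induction $F$ is a bijection onto $Y_n$.

The map $F$ is smooth because $V_i$ is the kernel of a smooth family of operators of constant rank on $\ker z^n$. For the inverse, choose $w_i\in V_i\setminus V_{i-1}$ smoothly near a given flag. The line $L_{x_i}$ is spanned by the first term of the sequence $T_{x_{i-1}}\cdots T_{x_1}w_i$, so by induction on $i$ each $x_i$ is a smooth function of the flag.
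\end{proof}

\begin{lemma}\label{key}
A word $x\in (S^2)^n$ satisfies $\ker T_x=V_{n-k,k}$ if and only if some sequence of $k$ cancellations turns it into $p^m$.
\end{lemma}

\begin{proof}
If $j$ cancellations turn $x$ into $y$, then $T_x=T_yz^j$ by \eqref{basic}. Since $T_p=\diag(z,1)$, the case $j=k$ and $y=p^m$ gives $T_x=\diag(z^{n-k},z^k)$, whose kernel is $V_{n-k,k}$.

Conversely suppose that $\ker T_x=V_{n-k,k}$. Cancel as long as possible, say $j$ times, leaving $y=(y_1,\ldots,y_r)$. On $\ker z$ the operator $T_y$ equals $P_{-y_r}\cdots P_{-y_1}$. This product is nonzero: consecutive lines in the list $L_{-y_1},\ldots,L_{-y_r}$ are not perpendicular, so each projects isomorphically onto the next. As $z^j$ maps $\ker z^{j+1}$ onto $\ker z$, the kernel of $T_x=T_yz^j$ contains $\ker z^j$ but not $\ker z^{j+1}$. On the other hand $V_{n-k,k}$ contains $\ker z^k$ but not $\ker z^{k+1}$. Therefore $j=k$, the word $y$ has length $m$, and
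$$\ker T_y=z^kV_{n-k,k}=V_{m,0}=\ker T_{p^m}.$$
On $V_{m,0}$ the operator $z$ is a single Jordan block, so it preserves only one complete flag. Thus $F(y)=F(p^m)$, and $y=p^m$ by Lemma \ref{flags}. (If $m=0$ both words are empty.)
\end{proof}

\begin{theorem}\label{model}
The diffeomorphism $F\circ\gamma:(S^2)^n\to Y_n$ carries $X_{n-k,k}$ onto $\mathcal{S}_{n-k,k}$.
\end{theorem}

\begin{proof}
The flag $F(x)$ lies in $\mathcal{S}_{n-k,k}$ exactly when $\ker T_x=V_{n-k,k}$. By Lemmas \ref{words} and \ref{key} this happens exactly when $x\in X'_{n-k,k}=\gamma(X_{n-k,k})$.
\end{proof}

For example, take the partition $(2,2)$. The words of length four that cancel completely form two families, with flags
\begin{align*}
F(u,-u,v,-v)&=(L_u,\ \ker z,\ z^{-1}L_v,\ \ker z^2),\\
F(u,v,-v,-u)&=(L_u,\ T_u^{-1}L_v,\ z^{-1}L_u,\ \ker z^2).
\end{align*}
The families share the words $(u,-u,u,-u)$, so $\mathcal{S}_{2,2}$ consists of two copies of $S^2\times S^2$ glued along a sphere.

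\section{Recovering the components}\label{components}

Russell also shows that the pieces $S_\ba$ correspond to the irreducible components \cite[Section 2]{R}. We deduce this from the lemmas above. The equations in the next statement go back to Fung \cite{F}.

\begin{proposition}
The sets $K_\ba=F(S'_\ba)$ are distinct and are the irreducible components of $\mathcal{S}_{n-k,k}$. Moreover
$$K_\ba=\{V_\bullet\in\mathcal{S}_{n-k,k} : V_j=z^{-(j-i+1)/2}V_{i-1}\textup{ for every arc }(i,j)\textup{ of }\ba\}.$$
\end{proposition}

\begin{proof}
Let $V_\bullet=F(x)\in\mathcal{S}_{n-k,k}$. Given an arc $(i,j)$, write $2d=j-i+1$ and $T=T_{x_{i-1}}\cdots T_{x_1}$. Then
$$V_j=T^{-1}\ker(T_{x_j}\cdots T_{x_i})\quad\text{and}\quad z^{-d}V_{i-1}=T^{-1}V_{d,d}.$$
Since $T$ is surjective, Lemma \ref{key} for the partition $(d,d)$ shows that these spaces agree if and only if
\begin{equation}\label{arc}
T_{x_j}\cdots T_{x_i}=z^d.
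\end{equation}
If $x\in S'_\ba$ then \eqref{arc} holds for every arc, by cancellation. Conversely, assume it holds for every arc. The factors strictly between positions $i$ and $j$ then multiply to $z^{d-1}$, so $T_{x_j}T_{x_i}z^{d-1}=z^d=T_{-x_i}T_{x_i}z^{d-1}$. By surjectivity $T_{x_j}=T_{-x_i}$, that is, $x_j=-x_i$. Cancelling along all the arcs leaves a word $y$ on the rays with $\ker T_y=z^kV_{n-k,k}=V_{m,0}$. As at the end of the proof of Lemma \ref{key}, this forces $y=p^m$. Hence $x\in S'_\ba$, and the formula for $K_\ba$ follows.

By comparing dimensions, $V_j=z^{-d}V_{i-1}$ is equivalent to $z^dV_j\subseteq V_{i-1}$. So $K_\ba$ is Zariski closed. The map $F$ is real analytic, because $T_u$ is polynomial in $u$, and $S'_\ba\cong(S^2)^k$ is a connected real analytic manifold. A proper Zariski closed subset of $K_\ba$ therefore pulls back to a proper closed analytic subset of $S'_\ba$, which is nowhere dense. Two such subsets cannot cover, so $K_\ba$ is irreducible.

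The sets $K_\ba$ cover $\mathcal{S}_{n-k,k}$ by Theorem \ref{model}. Finally, the only pairs of antipodal letters in a generic word of $S'_\ba$ are those joined by arcs of $\ba$. Thus $K_\ba\subseteq K_\bb$ implies $\ba=\bb$.
\end{proof}

\section{Appendix}

We compare $F$ with the map of Cautis and Kamnitzer. Give $E$ the Hermitian product for which the vectors $e_r,f_r$ are orthonormal, and define $C:E\to\C^2$ by $C(v)=\sum_r v_r$. Their map sends $V_\bullet\in Y_n$ to the sequence of lines $C(V_i\cap V_{i-1}^\perp)$. In \cite{R} lines are identified with points of $S^2$ by stereographic projection, which takes $L_u$ to $u$. The following statement therefore shows that the diffeomorphism in \cite{R} is inverse to ours. The computation is essentially the one Eve and Strickland make for their rotation \cite[Section 3]{ES}.

\begin{proposition}
If $V_\bullet=F(x)$, then $C(V_i\cap V_{i-1}^\perp)=L_{x_i}$ for all $i$.
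\end{proposition}

\begin{proof}
Suppose $v\in E$ is perpendicular to $L_u$, so that $P_uv_1=0$. Shifting $P_uv$ then discards nothing, and hence
$$C(T_uv)=C(v)\quad\text{and}\quad\langle T_uv,T_uw\rangle=\langle v,w\rangle\ \text{ for all }w\in E.$$
We induct on $i$, the case $i=1$ being the equality $V_1=L_{x_1}$. For $i>1$ let $v$ span $V_i\cap V_{i-1}^\perp$, and put $V'_\bullet=F(x_2,\ldots,x_n)$. We have $v\perp L_{x_1}$ and $T_{x_1}V_j=V'_{j-1}$ for $j\geq1$, so $T_{x_1}v$ spans $V'_{i-1}\cap (V'_{i-2})^\perp$. By induction $C(v)=C(T_{x_1}v)$ spans $L_{x_i}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} S. Cautis and J. Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves I, $\mathfrak{sl}(2)$ case}, Duke Math. J. \textbf{142} (2008), 511--588.

\bibitem{ENW} J. N. Eberhardt, G. Naisse and A. Wilbert, \emph{Real Springer fibers and odd arc algebras}, arXiv:2003.07297.

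\bibitem{ES} P. Eve and N. Strickland, \emph{Geometry and cohomology of Khovanov-Springer varieties}, arXiv:1205.2236.

\bibitem{FKK} B. Fontaine, J. Kamnitzer and G. Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

\bibitem{F} F. Fung, \emph{On the topology of components of some Springer fibers and their relation to Kazhdan-Lusztig theory}, Adv. Math. \textbf{178} (2003), 244--276.

\bibitem{K} M. Khovanov, \emph{Crossingless matchings and the cohomology of $(n,n)$ Springer varieties}, Commun. Contemp. Math. \textbf{6} (2004), 561--577.

\bibitem{LM} P. J. Littig and S. A. Mitchell, \emph{Generating varieties for affine Grassmannians}, arXiv:0810.3266.

\bibitem{P} V. P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) \textbf{15} (1960), 131--243.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

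\bibitem{R} H. M. Russell, \emph{A topological construction for all two-row Springer varieties}, Pacific J. Math. \textbf{253} (2011), 221--255; arXiv:1007.0611.

\bibitem{RT} H. M. Russell and J. S. Tymoczko, \emph{Springer representations on the Khovanov Springer varieties}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 59--81.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem{S} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

\bibitem{Springer} T. A. Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. \textbf{36} (1976), 173--207.

\bibitem{V} J. A. Vargas, \emph{Fixed points under the action of unipotent elements of $SL_n$ in the flag variety}, Bol. Soc. Mat. Mexicana (2) \textbf{24} (1979), 1--14.

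\bibitem{W} S. M. Wehrli, \emph{A remark on the topology of $(n,n)$ Springer varieties}, arXiv:0908.2185.

\end{thebibliography}

\end{document}
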